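# Bottleneck sets: sharp overflow estimates and strongly efficient simulation for generalized Jackson networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a stable open network of single-server queues with renewal arrivals, light-tailed service times and arbitrary Markovian routing. Under mild regularity assumptions, we determine up to constant factors the probability that the total population reaches $n$ before the network empties. The estimate is uniform in the initial queue lengths. The decay rate is the smallest of at most $2^d-1$ roots of explicit scalar equations, one for each set of stations. We also construct an unbiased importance sampling estimator with bounded relative error and $O(n)$ expected cost. Computing the decay rate is shown to be NP-hard, and an analogous formula is proved for reflected Brownian motion in any dimension.

## 1. Introduction

### 1.1 Previous results

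The problem of estimating the overflow probability of a buffer shared by a queueing network goes back to Parekh and Walrand [14].

**Exponential networks.** Glasserman and Kou [10] found the decay rate for Jackson networks. Asymptotically optimal importance sampling was obtained for tandem networks by Dupuis, Sezer and Wang [8], for trees by Sezer [18], and in general by Dupuis and Wang [9]. For a fixed initial state, the exact order of the probability is known [1, 3], and Blanchet [1] achieved bounded relative error at cost $O(n)$. His method uses the product form and time reversal. For initial states growing with $n$, precise approximations are known for tandem networks [19] and two parallel queues [20].

**General distributions.** Here there is no product form. For tandem networks, the decay rate and asymptotically efficient importance sampling are treated in [4, 5]. Miyazawa [12, 13] found stationary decay rates for two stations, and upper and lower bounds for three or more. Puhalskii [15] proved a large deviation principle whose rate is a variational problem over paths. His recent paper [16] analyses that problem for two and three stations and makes conjectures for the general case.

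We treat any number of stations, any routing, and all initial queue lengths.

### 1.2 The model

There are $d$ single-server FIFO stations, indexed by $[d]$. The routing matrix $P$ is substochastic with spectral radius less than one. Some stations, the *sources*, receive renewal arrivals with interarrival times $\xi_i>0$ and rate $\lambda_i$. At other stations $\lambda_i=0$. Service times $\eta_i>0$ are i.i.d. with mean $1/\mu_i$. All these sequences and the routing decisions are independent. We assume that $\Lambda=(I-P^{\mathsf T})^{-1}\lambda$ satisfies $0<\Lambda_i<\mu_i$, and also:

**(H1)** Each $\xi_i$ is unbounded, and $\inf_t\mathbb P(\xi_i\le t+s\mid \xi_i>t)>0$ for every $s>0$.

**(H2)** Each $\eta_i$ is nonconstant. For every $u>0$ there is $b$ with $\mathbb Ee^{b\eta_i}=e^u$, and this $b$ satisfies $\sup_t\mathbb E[e^{b(\eta_i-t)}\mid\eta_i>t]<\infty$.

Both hypotheses hold for phase-type laws, gamma laws, and Weibull laws of shape at least one. (H2) also holds for every bounded nonconstant law.

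The Markov state $X$ consists of the queue-length vector $Q$ and the ages of the arrival and service clocks. An idle server's clock is inactive and has age zero. A state is *fresh* if all service ages are zero, so every empty state is fresh.

Write $|Q|=\sum_iQ_i$. Let $\tau_n$ be the first time that $|Q|\ge n$, and $\tau_0$ the first time that $Q$ changes from nonzero to zero. We study
$$p_n(X)=\mathbb P_X(\tau_n<\tau_0).$$
Constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, never depend on $n$ or the state.

### 1.3 Results

For $u\ge0$ define $a_i(u)$ and $b_i(u)$ by
$$\mathbb Ee^{-a_i(u)\xi_i}=e^{-u},\qquad \mathbb Ee^{b_i(u)\eta_i}=e^{u},$$
with $a_i=0$ if $i$ is not a source. Let $\mathcal P=\{g\in[0,1]^d:Pg\le g\}$. For $g\in\mathcal P$ and $\theta>0$, put
$$z_i=1+(e^\theta-1)g(i),\qquad \hat z_i=1+(e^\theta-1)(Pg)(i),$$
$$\Psi(g,\theta)=\sum_i a_i(\log z_i)-\sum_i b_i\big(\log (z_i/\hat z_i)\big).$$

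For $S\subseteq[d]$, let $h_S(i)$ be the probability that a customer now at station $i$ ever visits $S$, so that $h_S=1$ on $S$. For $S\neq\emptyset$, the equation
$$\Psi(h_S,\theta)=0$$
has a unique positive root $\gamma_S$ (see §2). Informally, this is the Cramér equation for the number of arrivals who will visit $S$ minus the number of customers leaving $S$ for the last time.

Call $S$ *closed* if $h_S<1$ off $S$. Replacing $S$ by the closed set $\{h_S=1\}$ does not change $h_S$. Let $\mathcal S$ be the family of nonempty closed sets. For $S\in\mathcal S$, let $k(S)$ be the largest length $r$ of a chain $S=S_1\subsetneq\dots\subsetneq S_r$ in $\mathcal S$ with $\gamma_{S_1}=\dots=\gamma_{S_r}$. Put
$$\gamma=\min_{S\in\mathcal S}\gamma_S,\qquad k=\max\{k(S):\gamma_S=\gamma\},\qquad \pi_n=n^{k-1}e^{-\gamma n}.$$

**Theorem 1.** Uniformly over $n$ and over fresh states $X$ with $|Q|<n$,
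$$p_n(X)\asymp(1+|Q|)\,\pi_n+\sum_{S\in\mathcal S}(n-|Q|)^{k(S)-1}e^{-\gamma_Sn}\prod_{i=1}^d\big(1+(e^{\gamma_S}-1)h_S(i)\big)^{Q_i}.\tag{1}$$
In particular, $p_n\asymp n^{k-1}e^{-\gamma n}$ for an initially empty network. Under any stationary law, $\mathbb P(|Q|\ge n)\asymp n^{k-1}e^{-\gamma n}$ as well.

A stationary law exists, for example, when the interarrival laws are spread out [6].

**Theorem 2.** For every $n$ and every fresh $X$ with $|Q|<n$, there is an unbiased estimator $Y\geq0$ of $p_n(X)$ with
$$\mathbb EY^r\le C_r\,p_n(X)^r\qquad\text{for all }r\ge1,$$
and with expected cost at most $Cn$.

Here we charge unit cost for arithmetic, for sampling a residual lifetime, and for evaluating $a_i$, $b_i$, the Laplace transforms of residual lifetimes, and their derivatives.

**Theorem 3.** It is NP-hard to decide whether $e^\gamma$ is less than a given integer. This holds even for two-layer feedforward networks with exponential servers, gamma arrivals and rational parameters.

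**Theorem 4.** Let $Z$ be reflected Brownian motion in $\mathbb R_+^d$ with reflection matrix $I-P^{\mathsf T}$, where $P_{ii}=0$. Suppose its covariance $\Sigma$ is positive definite and its drift $v$ satisfies $(I-P^{\mathsf T})^{-1}v<0$. Under its stationary law, which exists by [11],
$$\lim_{r\to\infty}-\frac1r\log\mathbb P(|Z|>r)=\min_{S\ne\emptyset}\frac{2\,|v\cdot h_S|}{h_S^{\mathsf T}\Sigma h_S}.$$

For reflected Brownian motion, exact tail asymptotics were known in dimension two [7], and bounds in general dimension [17].

**Examples.** Write $e_S=h_S-Ph_S$. This is the probability of never returning to $S$ for stations in $S$, and it vanishes elsewhere.

* For a Jackson network, $e^{-\gamma_S}=\sum_i\Lambda_ie_S(i)\big/\sum_i\mu_ie_S(i)$. Hence $e^{-\gamma}=\max_i\Lambda_i/\mu_i$, as in [10]. Even here the uniform estimate (1) appears to be new for general routing.
* For a tandem network, the closed sets are the initial segments, and the equations are $a_1(\theta)=b_j(\theta)$. This recovers the rate in [4].
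* In general no single station determines $\gamma$, even in a tree. Let a root of rate $12$ feed two leaves of rate $3$ with equal probabilities, all services being exponential. Let interarrival times be gamma with shape $1/2$ and rate $1$. Then $e^{\gamma_S}$ is $3$ for the root, about $2.27$ for a leaf, about $2.54$ for the root with one leaf, and $2$ for the whole network. Thus $p_n\asymp2^{-n}$ from the empty state.

We do not treat separate buffers at individual stations, and we do not identify limiting constants.

**Method.** Our exponential test functions are age-dependent versions of those in [13]. Combining one exponential per boundary face comes from [8, 9, 18], signed combinations appear in [19], and Lyapunov inequalities are used for importance sampling in [2]. The new ingredient is the geometry of $\mathcal P$. Boundary errors can always be corrected inside $\mathcal P$ (Lemma 3). Every exponential whose drift has the wrong sign is dominated by those at the vertices $h_S$ (Lemma 4).

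## 2. Preliminaries

The functions $a_i$ are smooth, nondecreasing and convex, with $a_i'(0)=\lambda_i$. At a source, $a_i(u)/u\to\infty$, because $\xi_i$ takes arbitrarily small values. The functions $b_i$ are smooth, increasing and strictly concave, with $b_i'(0)=\mu_i$.

For $g=h_S$ we have $z_i=\hat z_i$ off $S$ and $\log z_i=\theta$ on $S$. All $\log z_i$ and $\log\hat z_i$ are convex in $\theta$. So $\Psi(h_S,\cdot)$ is convex. It vanishes at zero, where its derivative is
$$\lambda\cdot h_S-\mu\cdot e_S=(\Lambda-\mu)\cdot e_S<0.$$
It tends to infinity, since some source has $h_S(i)>0$. Hence $\gamma_S$ exists, is unique, and is a simple root. We call the pairs $(h_S,\gamma_S)$ *critical*.

A *step* runs the network until some clock rings or one unit of time passes. Its duration is $\Delta\le1$ and its final state is $X'$. Simultaneous rings are processed together, so $|Q|$ changes by at most $d$ in a step. Put $\ell=2d+1$.

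**Lemma 1.**

(a) For each $L$, from any state with $|Q|\le L$, the time $\tau_0$ occurs within $C$ steps with probability at least $c$.

(b) From any state, the next $\ell$ steps have expected total duration at least $c$. Hence the expected number of steps before a stopping time $\sigma$ is $\lesssim1+\mathbb E\sigma$.

(c) For each $r$, from any fresh state, with probability at least $c$ every source delivers $r$ customers before any service ends.

*Proof.* (a) By (H2), choose $t_1$ so that every residual service time is at most $t_1$ with probability at least $1/2$. Put $t_0=1+(L+d)dt_1$. Require each source to deliver one customer by time $1$ and no further customer by time $t_0$. Require each of the at most $L+d$ customers to follow a shortest route to the exit, with all remaining service times at most $t_1$. This event has probability at least $c$. On it, the network empties by time $t_0$, after boundedly many steps.

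(b) In $\ell$ steps, either some step has length one, or some clock rings twice and so runs through a whole new lifetime. This proves the first claim. For the second, sum over the blocks of $\ell$ steps begun before $\sigma$. Their total duration is at most $\sigma+\ell$.

(c) Choose $t>0$ with $\mathbb P(\eta_i>t)>0$ for all $i$, and apply (H1) with $s=t/r$. ∎

Fix $(g,\theta)$. Give the arrival clock at $i$ the exponent $\alpha=a_i(\log z_i)$, and the service clock at $i$ the exponent $\alpha=-b_i(\log(z_i/\hat z_i))$. For a clock $\kappa$ with lifetime $\zeta_\kappa$ and age $t_\kappa$, set
$$\rho_\kappa(t)=\mathbb E[e^{-\alpha_\kappa(\zeta_\kappa-t)}\mid\zeta_\kappa>t].$$
Define
$$m_{g,\theta}(Q)=\prod_iz_i^{Q_i},\qquad M_{g,\theta}(X)=m_{g,\theta}(Q)\prod_\kappa\rho_\kappa(t_\kappa).$$
By (H1), residual interarrival times have uniform exponential tails. Together with (H2), this shows that $\log\rho_\kappa$ and each of its $\theta$-derivatives are bounded, uniformly in the age and locally uniformly in $\theta$. In particular $M\asymp m$.

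Let $\partial g=\{i:g(i)>Pg(i)\}$. Let $I_g$ be the indicator that $Q_i=0$ for some $i\in\partial g$. Put
$$\Psi_Q(g,\theta)=\Psi(g,\theta)+\sum_{i\in\partial g,\ Q_i=0}b_i\big(\log(z_i/\hat z_i)\big).$$
This is the sum of the exponents of the active clocks. Define $\mathcal AM_{g,\theta}=\Psi_Q(g,\theta)M_{g,\theta}$, and extend $\mathcal A$ to linear combinations and $\theta$-derivatives.

**Lemma 2.** Every such function $F$ satisfies
$$\mathbb E_XF(X')-F(X)=\mathbb E_X\int_0^\Delta\mathcal AF(X_s)\,ds.$$

*Proof.* Let $r_\kappa$ be the residual lifetimes of the active clocks. For $s\le\Delta$ put
$$\widetilde M_s=m(Q)\prod_{\text{inactive}}\rho_\kappa(0)\prod_{\text{active}}e^{-\alpha_\kappa(r_\kappa-s)}.$$
Then $d\widetilde M_s/ds=\Psi_Q\widetilde M_s$, and $\mathbb E[\widetilde M_s;s<\Delta]=\mathbb E[M(X_s);s<\Delta]$.

Condition on $\Delta$ and on the set of clocks that ring. A clock that does not ring contributes the same mean factor to $\widetilde M_\Delta$ as to $M(X')$. A ringing clock contributes $1$ to $\widetilde M_\Delta$. To $M(X')$ it contributes $z_i\rho_\kappa(0)=1$ for an arrival, and a factor of mean $(\hat z_i/z_i)\rho_\kappa(0)=1$ for a service. These factors are conditionally independent, so $\mathbb E\widetilde M_\Delta=\mathbb EM(X')$.

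This proves the identity for $M$. The bounds above allow differentiation in $\theta$ under the expectation. ∎

## 3. The geometry of $\mathcal P$

For $f\in\mathcal P$ and $T\subseteq[d]$, let $f_T(i)$ be the expected value of $f$ at the routing chain's first visit to $T$, starting from $i$. The value is zero if there is no visit. By optional stopping, $f_T\le f$, $f_T\in\mathcal P$, and $f_T$ increases with $T$. Also $f_T=f$ on $T$ and $\partial f_T\subseteq T$.

Call $T$ *$f$-closed* if $f_T<f$ off $T$. For $f\equiv1$ we recover $h_T$ and the closed sets. We write $T-i$ for $T\setminus\{i\}$.

**Lemma 3.** If $T$ is $f$-closed and $i\in\partial f_T$, then $T-i$ is $f$-closed. For fixed $\theta$ and every $\varepsilon>0$,
$$\mathbf 1_{\{Q_i=0\}}\,m_{f_T,\theta}\le\varepsilon\,m_{f,\theta}+C_\varepsilon\,m_{f_{T-i},\theta}.\tag{2}$$

*Proof.* We have $f_{T-i}(i)=Pf_{T-i}(i)\le Pf_T(i)<f(i)$, and $f_{T-i}\le f_T<f$ off $T$. So $T-i$ is $f$-closed. Put $D=\sum_{l\notin T}Q_l$. When $Q_i=0$,
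$$m_{f_T,\theta}\le e^{-cD}m_{f,\theta},\qquad m_{f_T,\theta}\le e^{\theta D}m_{f_{T-i},\theta}.\tag{3}$$
Use the first bound for large $D$ and the second otherwise. ∎

For $N>|Q|$ define
$$\varphi_{g,\theta}=e^{-\theta N}m_{g,\theta},\qquad y_{g,\theta}=-\log\varphi_{g,\theta},\qquad u^{(j)}_{g,\theta}=y_{g,\theta}^{\,j}\,\varphi_{g,\theta}.$$
We have $y=\theta(N-|Q|)+\sum_iQ_i(\theta-\log z_i)$. The function $\theta-\log z_i$ vanishes if $g(i)=1$. Otherwise it and its derivative are positive. Thus, locally uniformly in $\theta>0$,
$$N-|Q|\le\partial_\theta y\le N,\qquad \partial_\theta y\asymp y,\qquad|\partial_\theta^ry|\lesssim y\quad(r\geq2).\tag{4}$$

**Lemma 4.** Suppose $g\ne0$, $\Psi(g,\theta)\ge0$, and $(g,\theta)$ is not critical. Then there is $\delta>0$ such that, for every $j\ge0$ and uniformly in $N>|Q|$,
$$u^{(j)}_{g,\theta}\lesssim\sum_{S\in\mathcal S}\varphi_{h_S,\gamma_S+\delta}.$$

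*Proof.* It suffices to find $\delta$ with
$$\varphi_{g,\theta}\le\max_S\varphi_{h_S,\gamma_S+2\delta}.\tag{5}$$
Indeed, (4) gives $y_{h_S,\gamma_S+2\delta}\ge(1+c)\,y_{h_S,\gamma_S+\delta}$, and $y^je^{-y}\lesssim e^{-y/(1+c)}$.

*Step 1. If $\max g=1$ and $g$ is not of the form $h_S$, there are two pairs with strictly larger $\Psi$ whose functions $\varphi_\pm$ satisfy $\varphi_{g,\theta}\le\max(\varphi_+,\varphi_-)$ for all $N,Q$.*

Put $S=\{g=1\}$ and $J=\partial g\setminus S$. Then $J\ne\emptyset$, since otherwise $g=h_S$. For $v\in\mathbb R^2$, replace $\theta$ by $\theta+v_1$, and multiply $z$ by $e^{v_1}$ on $S$ and by $e^{v_2}$ on $J$. Determine the other coordinates from $z_i=\hat z_i$, where $\hat z=\mathbf 1+P(z-\mathbf 1)$. For small $v$ the inequalities $\hat z_i\le z_i\le e^{\theta+v_1}$ persist. They imply $z\geq\mathbf 1$, so we obtain a pair $(g_v,\theta+v_1)$ with $g_v\in\mathcal P$.

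Each $z_i$ and $\hat z_i$ is a nonnegative combination of $1,e^{v_1},e^{v_2}$, and so has a convex logarithm. Hence $\log\varphi$ is convex in $v$. So is $\Psi$, because its $b$-terms vanish off $S\cup J$, while $\log z_i$ is affine on $S\cup J$.

In fact $\Psi$ is strictly convex on each line through $0$. On such a line, the functions $\log z_i$ for $i\in S\cup J$ have constant slopes, not all zero. Assign slope zero to the exit. The routing chain eventually exits. Therefore, from some $i\in S\cup J$, the next point of $S\cup J\cup\{\text{exit}\}$ visited has a different slope with positive probability. For this $i$, the ratio $\hat z_i/z_i$ is strictly convex on the line. Thus $\log(z_i/\hat z_i)$ is concave and constant on no interval, and its composition with $b_i$ is strictly concave.

Take a small $v\ne0$ orthogonal to the gradient of $\Psi$ at $0$. The pairs at $\pm v$ have the required properties.

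*Step 2. (5) holds if $\Psi(g,\theta)=\varepsilon>0$.*

Fix $N$ and $Q$. Among pairs $(g',\theta')$ with $\Psi\ge\varepsilon$, maximize $\varphi(Q)$. Among the maximizers, maximize $\Psi$. The maxima exist because $\varphi\le e^{-\theta'(N-|Q|)}$, while $\Psi\geq\varepsilon$ keeps $\theta'$ away from zero.

The chosen pair has $\max g'=1$. Otherwise the same $z$, and hence the same $\Psi$, would be obtained with a smaller $\theta'$ and a larger $\varphi$. By Step 1, $g'=h_S$ for some $S$. Since $\Psi(h_S,\theta')\ge\varepsilon$, we have $\theta'\ge\gamma_S+2\delta$, where $\delta>0$ depends only on $\varepsilon$. As $\varphi$ decreases in $\theta$, (5) follows.

*Step 3. (5) holds if $\Psi(g,\theta)=0$.*

Represent the same $z$ by $(g',\theta')$ with $g'=g/\max g$ and $\theta'\le\theta$. Then $\varphi_{g,\theta}\le\varphi_{g',\theta'}$. If $g'$ is not of the form $h_S$, apply Steps 1 and 2. If $g'=h_S$, then $\theta'=\gamma_S$. Since $(g,\theta)$ is not critical, $\theta>\gamma_S$, and $\varphi_{g,\theta}\le\varphi_{h_S,\theta}$ gives (5). ∎

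## 4. Test functions

### 4.1 A Lyapunov function

Put $\theta_0=\gamma/2$, and abbreviate $m_T=m_{h_T,\theta_0}$. For $T\in\mathcal S$ we have $\Psi(h_T,\theta_0)<0$, so
$$-\mathcal AM_{h_T,\theta_0}\ge c\,m_T-C\,I_{h_T}m_T.$$

We claim that, for each closed $T$ and each $\varepsilon>0$, some nonnegative combination $G$ of these functions satisfies
$$-\mathcal AG\ge m_T-\varepsilon m_{[d]}-C.$$
For $T=\emptyset$, take $G=0$. Otherwise take a multiple of $M_{h_T,\theta_0}$ and bound its boundary term by (2) with $f\equiv1$. Then add multiples of the combinations for the sets $T-i$, which exist by induction on $|T|$, using sufficiently small values of $\varepsilon$.

Take $T=[d]$ and $\varepsilon=1/2$, and rescale. We obtain a function $G$ and a level $L$, both fixed from now on, with
$$G\ge e,\qquad G\asymp e^{\theta_0|Q|},\qquad|\mathcal AG|\lesssim G,\qquad\mathcal AG\le-cG\ \text{ for }|Q|>L.\tag{6}$$
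By concavity,
$$\log G(X')\le\log G(X)-1+G(X')/G(X).\tag{7}$$
So $\mathbb E_X\log G(X')\le\log G(X)-c\,\mathbb E_X\Delta$ when $|Q|>L$.

Let $\nu$ be the number of steps begun in $\{|Q|\le L\}$ before $\tau_0$. By Lemma 1(a), $\nu$ has geometric tails, uniformly in the initial state. It follows that
$$\mathbb E_X\tau_0\lesssim1+|Q|.\tag{8}$$

### 4.2 Polynomial factors

Let $N=n+R$, where $R$ is a large constant, and consider states with $|Q|\le n+d$. Define
$$U^{(j)}_{g,\theta}=(-\partial_\theta)^j\big(e^{-\theta N}M_{g,\theta}\big).$$
A subscript $S$ on $\varphi,y,u,U$ stands for the critical pair $(h_S,\gamma_S)$, and $I_S=I_{h_S}$. We take $R$ large enough that $y\ge d$ for all $\theta\geq\gamma/2$. For $0\leq j\le d$, the function $u^{(j)}_{g,\theta}(Q)$ is then nondecreasing in each of $g$, $Q$ and $j$. It changes by a bounded factor in one step.

**Lemma 5.** Fix $g,\theta,j$. For all sufficiently large $R$ the following hold, with constants independent of $R$.

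(a) $U^{(j)}\asymp u^{(j)}$ and $|\mathcal AU^{(j)}|\lesssim u^{(j)}$.

(b) If $\Psi(g,\theta)<0$, then $-\mathcal AU^{(j)}\ge c\,u^{(j)}-C\,I_gu^{(j)}$.

(c) Where $I_S=1$, we have $\mathcal AU_S^{(j)}\asymp u_S^{(j)}$. Where $I_S=0$, we have $\mathcal AU_S^{(0)}=0$, and $-\mathcal AU^{(j)}_S\asymp u_S^{(j-1)}$ for $j\ge1$.

(d) Uniformly in $0<s\le1$, we have $\mathcal AU^{(0)}_{h_S,\gamma_S+s}\ge c\,s\,\varphi_{h_S,\gamma_S+s}$.

(e) Inequality (2) holds with $u^{(j)}$ in place of $m$.

*Proof.* By (4) and the bounds on $\rho_\kappa$,
$$U^{(j)}=U^{(0)}\big((\partial_\theta y)^j+O(y^{j-1})\big).$$
By Leibniz's rule,
$$\mathcal AU^{(j)}=\sum_{r=0}^j\binom jr\big((-\partial_\theta)^r\Psi_Q\big)U^{(j-r)}.$$
Since $y\ge\theta(R-d)$, the first nonzero term of this sum dominates when $R$ is large. Now (a)–(d) follow from three facts: $\Psi_Q=\Psi$ identically in $\theta$ where $I_g=0$; $\Psi_Q>\Psi$ where $I_g=1$; and $\partial_\theta\Psi(h_S,\gamma_S)>0$.

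For (e), put $w=y_{f_T,\theta}-y_{f,\theta}$. By (3), $w\ge cD$, and when $Q_i=0$,
$$u^{(j)}_{f_T,\theta}\le e^{-w}(1+w)^ju^{(j)}_{f,\theta},\qquad u^{(j)}_{f_T,\theta}\le e^{\theta D}u^{(j)}_{f_{T-i},\theta}.$$
Conclude as in Lemma 3. ∎

Put
$$W=\sum_{S\in\mathcal S}u_S^{(k(S)-1)}.$$
For fixed $R$ and $|Q|<n$, this is comparable to the sum in (1). One direction follows from $y_S\ge\gamma_S(n-|Q|)$. For the other, either $y_S\le2y_{[d]}\lesssim n-|Q|$, or $u_S^{(k(S)-1)}\lesssim\varphi_S^{1/2}\le\varphi_{[d]}$.

Thus (1) is equivalent to
$$p_n(X)\asymp W(Q)+(1+|Q|)\pi_n.\tag{9}$$
For bounded $n$, Lemma 1(c) gives $p_n\asymp1$, and plain Monte Carlo proves Theorem 2. We assume from now on that $n$ is large.

## 5. The upper bound

Call a finite linear combination of the functions $U$ *allowed* if its coefficients do not depend on $n$ or $R$, and:

* each term with a positive coefficient is $U^{(j)}_{g,\gamma_S}$ for some $S\in\mathcal S$, $g\le h_S$ and $j<k(S)$;
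* each term with a negative coefficient is $U^{(0)}_{h_S,\gamma_S+\delta}$ for some $S\in\mathcal S$ and $\delta>0$.

For $i\in\partial g$, let $g^i$ be $g$ with its value at $i$ lowered to $Pg(i)$. Then $g^i\in\mathcal P$, because $Pg^i\le Pg\le g^i$. Moreover
$$u^{(j)}_{g,\theta}=u^{(j)}_{g^i,\theta}\qquad\text{when }Q_i=0.\tag{10}$$

**Lemma 6.** Let $S\in\mathcal S$, $\theta=\gamma_S$ and $j<k(S)$. Let $f\in\mathcal P$ satisfy $f\le h_S$ and $f\ne h_S$. Then some allowed $H$ satisfies, for all large $R$,
$$-\mathcal AH\ge u^{(j)}_{f,\theta}-C\pi_n.$$

*Proof.* Let $B=\{f=1\}$. Since $h_B\le f\le h_S$ and $f\neq h_S$, we have $B\subsetneq S$. We use induction on $|B|$, simultaneously for all $S,f,j$.

By a second induction on $|T|$, we show the following. For every $f$-closed $T\supseteq B$ and every $\varepsilon>0$, some allowed $H$ satisfies
$$-\mathcal AH\ge u^{(j)}_{f_T,\theta}-\varepsilon u^{(j)}_{f,\theta}-C\pi_n.\tag{11}$$
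Taking $T=[d]$ and $\varepsilon=1/2$ then proves the lemma. Write $g=f_T$ and note that $\{g=1\}=B$.

*Case 1: $g=0$.* Here $u^{(j)}_{g,\theta}=(\theta N)^je^{-\theta N}\lesssim\pi_n$. Take $H=0$.

*Case 2: $(g,\theta)$ is critical.* Then $g=h_B$, with $B\in\mathcal S$ and $\gamma_B=\gamma_S$. Hence $k(B)\ge k(S)+1>j+1$, so $U_B^{(j+1)}$ is allowed. By Lemma 5(c) and (10),
$$-\mathcal AU_B^{(j+1)}\ge c\,u_B^{(j)}-C\sum_{i\in\partial g}u^{(j+1)}_{g^i,\theta}.$$
Each $g^i$ has $\{g^i=1\}=B-i$. The outer induction, applied to $(B,g^i,j+1)$, supplies allowed combinations that cancel the last sum.

*Case 3: $g\ne0$, $\Psi(g,\theta)\ge0$, and $(g,\theta)$ is not critical.* Take $\delta\le1$ from Lemma 4. By Lemma 5(d), $H=-C\sum_{S'\in\mathcal S}U^{(0)}_{h_{S'},\gamma_{S'}+\delta}$ works.

*Case 4: $\Psi(g,\theta)<0$.* Start with a positive multiple of $U^{(j)}_{g,\theta}$. By Lemma 5(b), it remains to cancel multiples of $\mathbf 1_{\{Q_i=0\}}u^{(j)}_{g,\theta}$ for $i\in\partial g$. If $i\in B$, use (10) and the outer induction for $(S,g^i,j)$. If $i\notin B$, use Lemma 5(e) and then the inner induction for $T-i$, each with a sufficiently small $\varepsilon$.

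Only finitely many functions occur in this construction, so one threshold for $R$ suffices. ∎

For $S\in\mathcal S$, put
$$F_S=\begin{cases}U_S^{(k(S)-1)},&k(S)\ge2,\\ U^{(0)}_{h_S,\gamma_S-1/N},&k(S)=1.\end{cases}$$
With $u=u_S^{(k(S)-1)}$, in both cases
$$F_S\asymp u,\qquad|\mathcal AF_S|\lesssim u,\qquad-\mathcal AF_S\ge cu/N-CI_Su.$$
In the first case this follows from Lemma 5 and $y_S\le\gamma_SN$. In the second it follows from (4) and $\Psi(h_S,\gamma_S-1/N)\le-c/N$.

By (10) and Lemma 6, there is an allowed $H$ such that $F=\sum_SF_S+H$ satisfies
$$-\mathcal AF\ge cW/N-C\pi_n,\qquad|\mathcal AF|\lesssim W.\tag{12}$$
The positive terms of $H$ are at most $CW$. By (4), its negative terms have absolute value at most $Ce^{-\delta(R-d)}W$ for some $\delta>0$. These constants do not depend on $R$. We now fix $R$ so large that $F\asymp W$.

For a large constant $A$, define
$$V=F+A\pi_n\log G\ \asymp\ W+(1+|Q|)\pi_n.$$
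Consider a step from a state $X$ in the *strip* $L<|Q|<n$. Choose $s$ uniformly in $(0,\Delta)$, and put
$$\Phi=F(X')-\Delta\,\mathcal AF(X_s)+A\pi_n\Big[\log G(X)-1+\frac{G(X')-\Delta\,\mathcal AG(X_s)}{G(X)}\Big].$$
By (6), (7) and (12), we have $\Phi-V(X')\ge c\Delta(W/N+\pi_n)$ once $A$ is large. Using Lemma 2 and $\log G\lesssim n$, we obtain a constant $K$ such that
$$\mathbb E_X\Phi=V(X),\qquad V(X')+\frac{c\Delta}{n}V(X)\le\Phi\le KV(X).\tag{13}$$

In particular, $V$ is a supermartingale while the network is in the strip. On $n\le|Q|\le n+d$ we have $V\gtrsim\varphi_{[d]}\gtrsim1$. Let $q(X)$ be the probability of leaving the strip upwards. Optional stopping gives $q(X)\lesssim V(X)$.

Call a step from $|Q|\le L$ to $|Q|>L$ an *upcrossing*, and put $\tau=\tau_0\wedge\tau_n$. At most one excursion above $L$ before $\tau$ ends in overflow. Therefore
$$p_n(X)=\mathbf 1_{\{|Q|>L\}}\,q(X)+\mathbb E_X\sum_{\text{upcrossings before }\tau}q(\text{state entered}).\tag{14}$$
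There are at most $\nu$ upcrossings. Each enters a state with $|Q|\le L+d$, where $V\lesssim\pi_n$. This proves the upper bound in (9).

## 6. The lower bound

Here $R$ is again a sufficiently large constant. Start from any state $X$ with $|Q|<n$, fresh or not, and put
$$\mathcal G(f)=\mathbb E_X\int_0^\tau f(Q_t)\,dt,\qquad p^*=p_n(X)+\pi_n.$$
By (8) and Lemma 1(b), these integrals are finite and Lemma 2 can be summed up to $\tau$.

Each function $U$ used below is $\lesssim1$ at overflow and $\lesssim\pi_n$ at $Q=0$. Hence $0\le\mathbb E_XU(X_\tau)\lesssim p^*$.

Lemma 5(d) therefore gives
$$\mathcal G(\varphi_{h_S,\gamma_S+s})\lesssim p^*/s,\qquad0<s\le1.\tag{15}$$
By (4), $\varphi_{h_S,\gamma_S+s}\ge\varphi_Se^{-Csy_S}$. Multiplying (15) by $s$ and integrating over $s\in(0,1]$ yields
$$\mathcal G(y_S^{-2}\varphi_S)\lesssim p^*.\tag{16}$$
If $\Psi(g,\theta)<0$, Lemma 5(b) gives
$$\mathcal G(u^{(j)}_{g,\theta})\lesssim u^{(j)}_{g,\theta}(Q)+\mathcal G(I_gu^{(j)}_{g,\theta}).\tag{17}$$

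**Lemma 7.** For $S\in\mathcal S$ and $0\le j<k(S)$,
$$\Gamma_{S,j}:=u_S^{(j)}(Q)+\mathcal G(I_Su_S^{(j)})\lesssim p^*.$$

*Proof.* For $j=0$ this follows directly from Lemma 5(c). For $j\ge1$, the same lemma gives
$$\Gamma_{S,j}\lesssim p^*+\mathcal G(u_S^{(j-1)}).\tag{18}$$
Choose $T\supsetneq S$ in $\mathcal S$ with $\gamma_T=\gamma_S=\theta$ and $k(T)\ge j$. By induction on $j$, $\Gamma_{T,j-1}\lesssim p^*$.

Put $\beta=1/(j+2)$ and $g=(1-t)h_S+th_T$, and omit $\theta$ from subscripts. Comparing the factors $z_i$ one at a time, we can fix $t>0$ so small that
$$\varphi_S\le\varphi_g\le\varphi_S^{1-\beta}\varphi_T^\beta\le\varphi_T.$$
The pair $(g,\theta)$ is not critical, since $\{g=1\}=S$ but $g\ne h_S$. Also $u_S^{(j-1)}\le u_g^{(j-1)}\le u_T^{(j-1)}$.

If $\Psi(g,\theta)\ge0$, Lemma 4 and (15) give $\mathcal G(u_g^{(j-1)})\lesssim p^*$, and (18) finishes the proof.

Otherwise use (17) and $I_g\le I_S+I_T$. This gives
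$$\Gamma_{S,j}\lesssim p^*+\Gamma_{T,j-1}+\mathcal G(I_Su_g^{(j-1)}).\tag{19}$$
We claim that, for every $\varepsilon>0$,
$$u_g^{(j-1)}\le\varepsilon\,u_S^{(j)}+\varepsilon^{-j-1}y_T^{-2}\varphi_T.\tag{20}$$
Put $w=y_S-y_T\ge0$. Then $u_g^{(j-1)}\le y_S^{j-1}e^{\beta w}\varphi_S$. If $e^{\beta w}\le\varepsilon y_S$, this is at most $\varepsilon u_S^{(j)}$. If not, then $y_S<e^{\beta w}/\varepsilon$, and it is at most
$$y_S^{-2}\,\varepsilon^{-j-1}e^{(j+2)\beta w}\varphi_S\le\varepsilon^{-j-1}y_T^{-2}\varphi_T.$$
This proves (20).

By (16), (19) and (20), $\Gamma_{S,j}\le C\varepsilon\,\Gamma_{S,j}+C_\varepsilon p^*$. Since $\Gamma_{S,j}$ is finite, a small $\varepsilon$ completes the induction. ∎

Lemma 7 gives $W\lesssim p^*$. To obtain the other term in (9), choose $S$ with $\gamma_S=\gamma$ and $k(S)=k$, and put $g=h_S/2$. The pair $(g,\gamma)$ has the same $z$ as $(h_S,\theta')$ for some $\theta'\in(0,\gamma)$. So $\Psi(g,\gamma)<0$. Since $\pi_n\lesssim u^{(k-1)}_{g,\gamma}\le u_S^{(k-1)}$, inequality (17) and Lemma 7 give
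$$\pi_n\,\mathbb E_X\tau\lesssim p^*.$$
Emptying takes at least $|Q|/d$ steps. If $p_n(X)\le1/2$, Lemma 1(b) therefore gives $|Q|\lesssim1+\mathbb E_X\tau$. If $p_n(X)>1/2$, we simply use $n\pi_n\lesssim1$. In both cases,
$$W+(1+|Q|)\pi_n\le C_0\big(p_n(X)+\pi_n\big).\tag{21}$$

It remains to show that $p_n(X)\gtrsim\pi_n$ for fresh $X$. Choose a source $i$ with $h_S(i)>0$, so that $z_i>1$ for the pair $(h_S,\gamma)$. If $Q_i\ge r$ and $n\ge n_0(r)$, monotonicity in $Q$ gives $W\ge cz_i^r\pi_n$, with $c$ independent of $r$. Fix $r$ with $cz_i^r\ge2C_0$. By (21), every state with $Q_i\ge r$ has $p_n\ge\pi_n$.

By Lemma 1(c), from a fresh state the network reaches such a state, or overflows, before $\tau_0$ with probability at least $c$. Hence $p_n(X)\gtrsim\pi_n$, and (9) is proved.

**The stationary tail.** Cut the path into cycles at the times when the network becomes empty. The first such time is finite by (8). Given the past, each cycle has bounded mean length and contains a whole service time. So the expected number of cycles begun by time $t$ is of order $t$.

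Let $D$ be the time a cycle spends in $\{|Q|\ge n\}$, and condition on the past. By §5, the expected number of excursions above $L$ that reach $n$ is $\lesssim\pi_n\mathbb E\nu$. By (6) and optional stopping, each of them then spends expected time $\lesssim e^{-\theta_0n}\sup_{|Q|\leq n+d}G\lesssim1$ in $\{|Q|\geq n\}$. Hence $\mathbb ED\lesssim\pi_n$.

Conversely, a cycle reaches level $n+\ell d$ with probability $\gtrsim\pi_n$. Its next $\ell$ steps stay in $\{|Q|\ge n\}$. Lemma 1(b) gives $\mathbb E\min(D,\ell)\gtrsim\pi_n$.

Sum over the cycles begun by time $t$. In the lower bound, the unfinished cycle causes an error of at most $\ell$. Dividing by $t$ and letting $t\to\infty$ gives $\mathbb P(|Q|\ge n)\asymp\pi_n$ in stationarity. This completes the proof of Theorem 1. ∎

## 7. The estimator: proof of Theorem 2

A *run* starts in the strip and repeats the following trial. From the current state $X$, simulate an ordinary step and compute $\Phi$. Then:

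* with probability $V(X')/(KV(X))$, move to $X'$;
* with probability $(\Phi-V(X'))/(KV(X))$, kill the run;
* otherwise, discard the step.

By (13), these are valid probabilities, and a trial ends in a move or a kill with probability exactly $1/K$. The resulting sub-Markov kernel therefore has density $V(X')/V(X)$ with respect to an ordinary step.

If the run reaches $|Q|\ge n$, it outputs $V(\text{start})/V(\text{end})$. If it is killed or reaches $|Q|\le L$, it outputs zero. The densities telescope, so the output has mean $q(\text{start})$. It is always at most $CV(\text{start})$.

To define $Y$, simulate the ordinary network from $X$ until $\tau$. Launch an independent run at time zero if $|Q|>L$, and at each upcrossing. Let $Y$ be the sum of the outputs. By (14), $\mathbb EY=p_n(X)$. By (9),
$$Y\le C\big(V(X)+\nu\pi_n\big)\le C'(1+\nu)\,p_n(X).$$
The geometric tails of $\nu$ give all the moment bounds.

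The ordinary path has expected cost $O(n)$, by (8) and Lemma 1(b). By (13), a run at $X$ is killed before its next move with probability at least $c\,\mathbb E_X\Delta/n$. Over $\ell$ moves, its density with respect to the ordinary dynamics is bounded below. Let $\sigma$ be the number of ordinary steps needed to leave the strip. The run then ends within $\ell$ moves with probability at least
$$c\,\mathbb E_X\Big[\frac1n\sum_{r=1}^{\ell\wedge\sigma}\Delta_r+\mathbf 1_{\{\sigma\le\ell\}}\Big]\ge\frac{c'}n,$$
by Lemma 1(b). So each run has expected cost $O(n)$, and the expected number of runs is bounded. ∎

## 8. Hardness: proof of Theorem 3

We reduce from the problem of deciding whether a graph on $D\ge2$ vertices has an independent set of size at least $t\geq1$. Put $\beta=D^2$, and build the following stations.

* Each **vertex** $v$ is a station from which customers leave the network. Its rate is defined by $\frac{48}{49}\mu_v=4\beta\deg v+D/24+t-\frac12$.
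* Each **edge** is a source that routes to its two endpoints with equal probabilities. Its interarrival times are gamma with shape $2$ and rate $\beta$, so $a(\log z)=\beta(\sqrt z-1)$.
* One **hub** is a source that routes uniformly to the vertices. Its interarrival times are gamma with shape $1/2$ and rate $(D/48)^2$, so $a(\log z)=(D/48)^2(z^2-1)$.

All services are exponential, so $b_i(\log(z_i/\hat z_i))=\mu_i(1-\hat z_i/z_i)$. Edges and the hub serve at rate $10D^5$. The network is stable, since $\Lambda_v=\beta\deg v/4+D/1152<\mu_v$.

Take $\theta=\log49$. Let $S$ consist of $s$ vertices, spanning $E(S)$ edges. An edge with $0$, $1$ or $2$ endpoints in $S$ has $z=1$, $25$ or $49$, and contributes $0$, $4\beta$ or $6\beta$. The hub contributes $s^2+Ds/24$. Hence
$$\Psi(h_S,\log49)=s^2-(t-\tfrac12)s-2D^2E(S).$$
This is positive exactly when $S$ is independent and $s\ge t$.

Now let $S$ be any set of stations. If it contains a source with a successor outside $S$, that source's service term is at least $\frac{48}{49}\cdot10D^4$. The arrival terms total at most $5D^4$, so $\Psi<0$. Otherwise $h_S$ equals the hitting function of the set of vertices in $S$.

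Thus $e^\gamma<49$ if and only if the graph has an independent set of size at least $t$. ∎

## 9. Reflected Brownian motion: proof of Theorem 4

Write $Z=Z(0)+\mathsf B+(I-P^{\mathsf T})\mathsf Y$, where $\mathsf B$ is the driving Brownian motion and $\mathsf Y$ is the nondecreasing regulator. Let $\gamma^*$ be the stated minimum. Note that $v\cdot h_S=(I-P^{\mathsf T})^{-1}v\cdot e_S<0$.

The regulator contributes the nondecreasing process $e_S\cdot\mathsf Y$ to $h_S\cdot Z$. Therefore
$$|Z(t)|\ge h_S\cdot Z(t)\ge\sup_{s\le t}h_S\cdot\big(\mathsf B(t)-\mathsf B(s)\big).$$
The right side converges in law to an exponential variable with parameter $2|v\cdot h_S|/(h_S^{\mathsf T}\Sigma h_S)$. Hence $\mathbb P(|Z|>r)\ge e^{-\gamma^*r}$.

For the converse, fix $0<\theta<\gamma^*$. For each $T\subseteq[d]$, let $w_T$ vanish on $T$ and solve $w_T=1+Pw_T$ off $T$. Put
$$q_T=\theta h_T-\varepsilon w_T,\qquad E_T(x)=e^{q_T\cdot x}.$$
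Choose $\varepsilon>0$ so small that $v\cdot q_T+\frac12q_T^{\mathsf T}\Sigma q_T<0$ for all $T\ne\emptyset$. Note that $E_\emptyset\le1$.

The derivative of $E_T$ in the $i$th reflection direction is $(q_T-Pq_T)(i)E_T$. It equals $-\varepsilon E_T$ if $i\notin T$. If $i\in T$ and $x_i=0$, put $D=\sum_{l\notin T}x_l$. Then, for every $\delta>0$,
$$E_T\le\min\big(e^{-\varepsilon D}E_{[d]-i},\ e^{CD}E_{T-i}\big)\le\delta E_{[d]-i}+C_\delta E_{T-i}.$$
Both functions on the right have negative derivative in the $i$th reflection direction. Also $E_{[d]}=E_{[d]-i}$ on this face. We can therefore choose positive weights $c_T$, in decreasing order of $|T|$, so that $F=\sum_Tc_TE_T$ has nonpositive reflection derivative on every face.

The Brownian generator applied to $F$ is at most $-cF+C$. Itô's formula gives $\mathbb E_xF(Z(t))\le e^{-ct}F(x)+C/c$, so $F$ is integrable under the stationary law. Since $F(x)\ge c_{[d]}e^{\theta|x|}$, we get $\mathbb P(|Z|>r)\le Ce^{-\theta r}$. Letting $\theta\uparrow\gamma^*$ completes the proof. ∎
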